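\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\MAST}{\mathrm{MAST}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Maximum Agreement Subtrees and weighted embeddings\\ into the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two independent uniform leaf-labelled binary trees with $n$ leaves have no common subtree with $n^{0.492}$ leaves or more, outside an event of stretched exponentially small probability. The best published exponent, due to Budzinski and S\'enizergues, was $1/2-10^{-338}$. The proof bounds how well a fixed weighted tree can be embedded into the Brownian tree, in terms of an explicit recursive functional of that tree.
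\end{abstract}

\section{Introduction}

\paragraph{Maximum agreement subtree.}
Consider two binary trees $t,t'$ whose leaves carry the labels $1,\dots,n$. A set of labels is an \emph{agreement set} if it induces the same labelled tree in $t$ and in $t'$. We write $\MAST(t,t')$ for the largest size of an agreement set. This quantity comes from phylogenetics, where it is used to compare two trees built on the same species~\cite{FG85}.

\paragraph{The case of uniform random trees.}
Let $T_n,T'_n$ be independent uniform labelled binary trees with $n$ leaves. Bryant, McKenzie and Steel~\cite{BMS03} showed by counting agreement sets that $\MAST(T_n,T'_n)$ is at most of order $\sqrt n$. This order is attained when the two trees are forced to have the same shape~\cite{MS19}. For independent trees, the expectation has been bounded from below with the successive exponents $1/8$ by Bernstein et al.~\cite{BHLSSS15}, $0.366$ by Aldous~\cite{Ald22} and $0.4464$ by Khezeli~\cite{Khe22}.

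Aldous conjectured that the true exponent is less than $1/2$. Budzinski and S\'enizergues~\cite{BS24} proved this by showing that $\MAST(T_n,T'_n)<n^{1/2-\varepsilon}$ with high probability, with $\varepsilon=10^{-338}$. They also noted that their strategy was unlikely to reach a value such as $10^{-6}$. The recent accounts in~\cite{AABDK26,BKLMPRS26} list~\cite{Khe22} and~\cite{BS24} as the best known bounds. Our main result allows $\varepsilon=0.008$.

\begin{theorem}\label{thm:main}
Let $\beta=517/1051<0.49192$. There is a constant $C$ such that for all $n\geq3$ and $\lambda\geq3$,
\[ \P\left(\MAST(T_n,T'_n)>C\lambda^{3/2}n^{\beta}\right)\leq Cn^7e^{-\lambda}. \]
In particular $\E[\MAST(T_n,T'_n)]=O(n^\beta\log^{3/2}n)$, and there is $c>0$ such that for large $n$,
\[ \P\left(\MAST(T_n,T'_n)\geq n^{0.492}\right)\leq e^{-n^c}. \]
\end{theorem}

We do not determine the exact exponent; see Section~\ref{sec:discussion}.

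\paragraph{A fixed tree against a uniform tree.}
Theorem~\ref{thm:main} follows from a bound in which the first tree is deterministic. Let $G$ be the symmetric function on $(0,\infty)^2$ given by
\begin{equation}\label{eq:G}
G(y,z)=y+\frac89z+\frac{z^3}{20y^2}\qquad\text{for }y\geq z.
\end{equation}
Let $u$ be a binary tree rooted at a leaf, with a weight $\omega_e>0$ on each edge $e$. Let $\omega$ be the weight of the root edge. We define the \emph{effective weight} $m(u)$ recursively by
\begin{equation}\label{eq:m}
m(u)=\begin{cases}
2\omega&\text{if $u$ is a single edge,}\\
2\omega+G(m(u'),m(u''))&\text{if $u',u''$ are the two subtrees above the root edge.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:fixed}
Let $t$ be a labelled binary tree with $n\geq3$ leaves and let $2\leq K\leq n$. Let $u$ be the tree induced in $t$ by $\{1,\dots,K\}$, rooted at the leaf $1$. For each edge $e$ of $u$, let $L_e$ be the set of labels $j>K$ that branch off $e$ in $t$, and set $\omega_e=1+\#L_e$. Then, for an absolute constant $C$ and all $\lambda\geq3$,
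\[ \P\left(\MAST(t,T'_n)>18\lambda K+9\sqrt{\lambda\,m(u)}\right)\leq Cn^7e^{-\lambda}. \]
\end{theorem}

If $G$ were the sum, then $m(u)$ would be of order $n$ and we would only recover the exponent $1/2$. But $G$ discards a part of the lighter subtree at every node. For a uniform tree, we will see that these losses accumulate to a power of $K$.

\paragraph{Embeddings into the Brownian tree.}
The tree $T'_n$ can be sampled from a Brownian tree $\Tt$. An embedding of $u$ into $\Tt$ cuts $\Tt$ into cells $\Tt_e$, one for each edge of $u$. Writing $|\cdot|$ for the mass measure, we set
\[ W(u)=\Big(\sup\sum_e\sqrt{\omega_e|\Tt_e|}\Big)^2, \]
where the supremum is over the embeddings that send the root to a given uniform point (see Section~\ref{sec:embed}). The reduction of the MAST to sums of this type is due to Budzinski and S\'enizergues~\cite[Section~4]{BS24}. The Cauchy--Schwarz inequality gives $W(u)\leq\sum_e\omega_e$. Our key estimate replaces the total weight by the effective weight.

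\begin{proposition}\label{prop:key}
For every rooted weighted binary tree $u$ and every $\lambda\geq3$,
\[ \P\big(W(u)\geq\lambda\,m(u)\big)\leq e^{-6\lambda}. \]
\end{proposition}

\paragraph{Ideas of the proof of Proposition~\ref{prop:key}.}
The argument of~\cite{BS24} follows a typical point through the scales and finds mismatches between the two trees at a positive fraction of them. We instead bound exponential moments of $W(u)$ by induction on $u$. We split $u$ at a node and sum over all possible images of that node in $\Tt$. Aldous's decomposition of the Brownian tree~\cite{Ald94} gives the expectation of this sum, and for suitable test functions it factorizes exactly. The pieces have one or two marked leaves, as in the recursion that Khezeli~\cite{Khe22} uses for his lower bound. The parameter of the exponential moment increases as the pieces get smaller, and Jensen's inequality links one parameter to the next. This last device is familiar from upper bounds for Derrida's generalized random energy model~\cite{Der85}.

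\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:key} proves Proposition~\ref{prop:key}, and Section~\ref{sec:main} deduces the two theorems. Section~\ref{sec:discussion} comments on the constants and on what remains open. Two calculus lemmas are proved in Appendix~\ref{app}.

\section{Definitions and preliminaries}\label{sec:prelim}

The letter $C$ denotes an absolute constant whose value may change from line to line.

\subsection{Labelled and weighted binary trees}

A \emph{binary tree} is a finite tree whose vertices have degree $1$ (\emph{leaves}) or $3$ (\emph{nodes}). We write $\Bb_n$ for the set of binary trees with leaves labelled by $1,\dots,n$, up to isomorphism. For a set $I$ of labels, the induced tree $t|_I$ is the union of the paths between the leaves of $I$, with the vertices of degree $2$ suppressed. Any subset of an agreement set is an agreement set.

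A \emph{weighted tree} is a binary tree with positive edge weights. It is \emph{rooted} if one leaf is marked, and \emph{bi-rooted} if an ordered pair of distinct leaves is marked.

The function $G$ is continuous and homogeneous of degree $1$. Its partial derivatives are positive off the diagonal, so it increases in each variable. Moreover,
\begin{equation}\label{eq:Gbounds}
y+\tfrac89z\leq G(y,z)\leq y+z\qquad\text{for }y\geq z.
\end{equation}
Hence $m(u)$ is an increasing function of the weights, homogeneous of degree $1$.

In a rooted weighted tree $u$, the \emph{size} of a node is the smaller of the effective weights of the two subtrees above it. Both subtrees are rooted at that node. We let $\sigma(u)$ be the largest size of a node, and note that $\sigma(u)\leq m(u)$.

A bi-rooted weighted tree $u$ consists of a \emph{spine}, which joins the marked leaves, and of rooted \emph{side subtrees} $u^1,\dots,u^k$ attached to the spine. We set
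\[ \bar m(u)=\sum_{e\in\text{spine}}\omega_e+\frac{70}{81}\sum_{j=1}^km(u^j),\qquad \bar\sigma(u)=\max_{1\leq j\leq k}m(u^j). \]
For a single edge, $\sigma$ and $\bar\sigma$ are $0$.

\subsection{The Brownian tree}\label{sec:crt}

The Brownian tree $\Tt$ is the compact real tree coded by a normalized Brownian excursion~\cite{Ald93,LG05}. We write $\pi:[0,1]\to\Tt$ for the coding map. The mass measure $|\cdot|$ is the image of the Lebesgue measure under $\pi$. The following standard properties hold almost surely.
\begin{itemize}
\item The mass measure has full support and no atoms, and it is carried by the leaves.
\item Every branching point has degree $3$, and every nontrivial arc contains a branching point in its interior.
\item For every $x\in\Tt$, the preimage under $\pi$ of a component of $\Tt\setminus\{x\}$ is an arc of the circle obtained from $[0,1]$ by identifying $0$ and $1$.
\end{itemize}
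A Brownian tree of mass $\mu$ is obtained by multiplying masses by $\mu$ and distances by $\sqrt\mu$. It is \emph{pointed} (resp.\ \emph{bi-pointed}) when it is equipped with one (resp.\ two independent) uniform points.

Any $k\geq2$ distinct leaves of $\Tt$ span a labelled binary tree whose edges are arcs of $\Tt$. The \emph{cell} $\Tt_e$ of such an edge $e$ is the set of points whose projection on the spanned tree lies in $e$. The cells cover $\Tt$ and overlap only at nodes. We will use the following classical result.

\begin{theorem}[{\cite{Ald94,Pit06}; see also \cite[Section~2.4]{BS24}}]\label{thm:aldous}
Let $X_1,\dots,X_k$ be independent uniform points of $\Tt$, with $k\geq3$. The tree that they span is uniform on $\Bb_k$. Given this tree, the masses of its $2k-3$ cells have the Dirichlet law $\Dir(\frac12,\dots,\frac12)$. Given these masses too, the cells, marked at the endpoints of their edges, are independent bi-pointed Brownian trees with those masses.
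\end{theorem}

For $k=3$, we write $\Tt_i$ for the cell containing $X_i$, and $D_i=|\Tt_i|$.

A \emph{split} of the bi-pointed tree $(\Tt,X_1,X_2)$ is a triple $(\Ss_1,\Ss_2,\Ss_3)$ formed by the closures of the components of $\Tt\setminus\{c\}$, where $c$ is a branching point, such that $X_1\in\Ss_1$ and $X_2\in\Ss_2$. For a split of the pointed tree $(\Tt,X_1)$ we only require $X_1\in\Ss_1$, so each branching point gives two splits. In both cases, $\Ss_i$ is marked at $c$, and also at the marked point of $\Tt$ that it contains, if there is one.

\begin{lemma}\label{lem:splits}
For every measurable $\Phi\geq0$,
\[
\E\Big[\sum_{\text{splits}}\Phi(\Ss_1,\Ss_2,\Ss_3)\Big]=
\begin{cases}
\E\left[\Phi(\Tt_1,\Tt_2,\Tt_3)/D_3\right]&\text{in the bi-pointed case,}\\
\E\left[\Phi(\Tt_1,\Tt_2,\Tt_3)/(D_2D_3)\right]&\text{in the pointed case.}
\end{cases}
\]
On the right, the mark $X_3$ is forgotten, and so is $X_2$ in the pointed case.
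\end{lemma}

\begin{proof}
Given $(\Tt,X_1,X_2)$, each split equals $(\Tt_1,\Tt_2,\Tt_3)$ with probability $|\Ss_3|>0$. Given only $(\Tt,X_1)$, the corresponding probability is $|\Ss_2||\Ss_3|>0$.
\end{proof}

\subsection{Embeddings}\label{sec:embed}

Let $u$ be a rooted (resp.\ bi-rooted) weighted tree, and let $\Tt$ be a pointed (resp.\ bi-pointed) Brownian tree. An \emph{embedding} sends the leaves of $u$ to distinct leaves of $\Tt$ that span a copy of $u$ as a labelled tree. The marked leaves must go to the corresponding marked points. The \emph{score} of the embedding is $\sum_e\sqrt{\omega_e|\Tt_e|}$, and $F(u,\Tt)$ is the supremum of the scores. This supremum is measurable, since it does not change if the unmarked leaves are restricted to an i.i.d.\ sequence of uniform points.

We write $W(u)=F(u,\Tt)^2$ when $\Tt$ has mass $1$. When $\Tt$ has mass $\mu$, the variable $F(u,\Tt)$ has the law of $\sqrt{\mu W(u)}$. Like $m$, $\sigma$, $\bar m$ and $\bar\sigma$, the variable $W(u)$ is homogeneous of degree $1$ in the weights.

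\subsection{Two test functions}

Let $\varphi$ be the standard Gaussian density. For $x\geq0$, set
\[ \chi(x)=2\cosh x-2,\qquad \psi(x)=4\sum_{k\geq1}\frac{x^k}{k!\,(2k-1)}. \]
Expanding in power series and using $\int_0^\infty r^{2k}\varphi(r)\dd r=\frac12\frac{(2k)!}{2^kk!}$, we get
\begin{equation}\label{eq:gauss}
e^x=\int_0^\infty2\cosh\big(r\sqrt{2x}\big)\varphi(r)\dd r,\qquad
\psi(x)=4\int_0^\infty\chi\big(r\sqrt{2x}\big)\frac{\varphi(r)}{r^2}\dd r.
\end{equation}
For $s>0$ we define
\[ P_s(u)=\E\big[e^{sW(u)}\big]\ \text{ if $u$ is bi-rooted},\qquad Q_s(u)=\E\big[\psi(sW(u))\big]\ \text{ if $u$ is rooted}. \]
The next lemma allows us to lower $s$.

\begin{lemma}\label{lem:jensen}
Let $f$ be $\exp$ or $\psi$. Let $W\geq0$ be a bounded random variable, let $w>0$ and let $0<s\leq s'$. If $\E[f(s'W)]\leq f(s'w)$, then $\E[f(sW)]\leq f(sw)$.
\end{lemma}

\begin{proof}
The power series $f'$ has positive coefficients, so $t\mapsto\log f'(e^t)$ is convex. Hence $f'(sx)/f'(s'x)$ is nonincreasing in $x$. This means that $f(sx)=H(f(s'x))$ for an increasing concave function $H$, and Jensen's inequality concludes.
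\end{proof}

We also need precise bounds on $\psi$, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:psi}
For all $x\geq1$,
\[ \frac{e^{12x}}{6x}\Big(1+\frac1{8x}\Big)\leq\psi(12x)\leq\frac{e^{12x}}{6x}\Big(1+\frac1{6x}\Big). \]
In particular $\psi(12)\leq\frac7{36}e^{12}$.
\end{lemma}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\paragraph{Outline.}
We first show that $P_s$ and $Q_s$ are submultiplicative under splitting at a node, up to error terms. A rooted piece of effective weight $z$ then contributes a factor $\psi(sz)\approx\frac2{sz}e^{sz}$. The prefactor $\frac{2}{sz}$ reflects the fact that $\Tt$ is unlikely to have a subtree of the right mass in the right place. We always split at a node of largest size $z$ and take $s=12/z$. The prefactor then removes a fixed fraction of $z$ from the weight.

\subsection{Splitting at a node}

Let $b$ be a node of a weighted tree $u$. If $u$ is bi-rooted, we require $b$ to lie on the spine. Cutting at $b$ gives three trees $u_1,u_2,u_3$, in each of which $b$ becomes a marked leaf. We number them as follows.
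\begin{itemize}
\item If $u$ is bi-rooted, then $u_1$ and $u_2$ contain the first and second marked leaf. They are bi-rooted, and $u_3$ is rooted.
\item If $u$ is rooted, then $u_1$ contains the root. It is bi-rooted, and $u_2,u_3$ are rooted.
\end{itemize}
When $u_i$ is rooted, we write $u\setminus u_i$ for the tree obtained by deleting $u_i$ and merging the two other edges at $b$. The merged edge carries the sum of their weights.

\begin{lemma}\label{lem:split}
For all $s>0$,
\begin{align}
P_s(u)&\leq P_s(u_1)P_s(u_2)Q_s(u_3)+2P_s(u\setminus u_3)&&\text{if $u$ is bi-rooted,}\label{eq:split2}\\
Q_s(u)&\leq P_s(u_1)Q_s(u_2)Q_s(u_3)+2Q_s(u\setminus u_2)+2Q_s(u\setminus u_3)&&\text{if $u$ is rooted.}\label{eq:split1}
\end{align}
\end{lemma}

\begin{proof}
After rescaling the weights, we may assume that $2s=1$.

\emph{Step 1: two elementary inequalities.} For $a_1,a_2,a_3\geq0$, we claim that
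\begin{align}
2\cosh(a_1+a_2+a_3)&\leq(2\cosh a_1)(2\cosh a_2)\chi(a_3)+4\cosh(a_1+a_2),\label{eq:pt2}\\
\chi(a_1+a_2+a_3)&\leq(2\cosh a_1)\chi(a_2)\chi(a_3)+2\chi(a_1+a_3)+2\chi(a_1+a_2).\label{eq:pt1}
\end{align}
For~\eqref{eq:pt2}, bound the left side by $2\cosh(a_1+a_2)e^{a_3}$. Then use $e^{a_3}\leq\chi(a_3)+2$ and $\cosh(a_1+a_2)\leq2\cosh a_1\cosh a_2$.

For~\eqref{eq:pt1}, the identity $4\cosh x\cosh y=2\cosh(x+y)+2\cosh(x-y)$ gives
\[ \chi(x+y)\leq\chi(x)\chi(y)+2\chi(x)+2\chi(y)=(2\cosh x)\chi(y)+2\chi(x). \]
We apply this to $(a_1+a_2,a_3)$, and then to $(a_1,a_2)$ inside the product term. This yields
\[ \chi(a_1+a_2+a_3)\leq(2\cosh a_1)\chi(a_2)\chi(a_3)+2(1+\chi(a_1))\chi(a_3)+2\chi(a_1+a_2). \]
Since $\chi(x)=e^x(1-e^{-x})^2$, we have $(1+\chi(a_1))\chi(a_3)\leq e^{a_1}\chi(a_3)\leq\chi(a_1+a_3)$. This proves~\eqref{eq:pt1}.

\emph{Step 2: summing over the image of $b$.} Fix an embedding of $u$ into $\Tt$, and let $A_i$ be the contribution of the edges of $u_i$ to its score. The embedding determines a split $(\Ss_1,\Ss_2,\Ss_3)$ at the image of $b$, and it restricts to an embedding of $u_i$ into $\Ss_i$. Hence $A_i\leq F(u_i,\Ss_i)$.

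Forgetting the leaves of $u_3$ gives an embedding of $u\setminus u_3$. The cell of the merged edge contains the cells of the two old edges, and the other cells are unchanged. By the Cauchy--Schwarz inequality, $A_1+A_2\leq F(u\setminus u_3,\Tt)$. In the rooted case we also have $A_1+A_3\leq F(u\setminus u_2,\Tt)$.

Let $r>0$. We apply Step 1 with $a_i=rA_i$ and take the supremum over embeddings. Writing $F_i=F(u_i,\Ss_i)$, we get in the bi-rooted case
\begin{equation}\label{eq:sum2}
2\cosh(rF(u,\Tt))\leq\sum_{\text{splits}}2\cosh(rF_1)\,2\cosh(rF_2)\,\chi(rF_3)+4\cosh(rF(u\setminus u_3,\Tt)),
\end{equation}
and in the rooted case
\begin{equation}\label{eq:sum1}
\chi(rF(u,\Tt))\leq\sum_{\text{splits}}2\cosh(rF_1)\,\chi(rF_2)\,\chi(rF_3)+2\sum_{i=2}^3\chi(rF(u\setminus u_i,\Tt)).
\end{equation}

\emph{Step 3: factorization.} Let $V$ be a standard Gaussian vector in $\mathbb R^3$. Its norm has density $2r^2\varphi(r)$ and is independent of $(V_i^2/\|V\|^2)_{i\leq3}$, which has law $\Dir(\frac12,\frac12,\frac12)$. Therefore, for measurable $g\geq0$,
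\begin{equation}\label{eq:polar}
\int_0^\infty\E\big[g(r\sqrt{D_1},r\sqrt{D_2},r\sqrt{D_3})\big]r^2\varphi(r)\dd r=4\int_{(0,\infty)^3}g(v)\varphi(v_1)\varphi(v_2)\varphi(v_3)\dd v.
\end{equation}
Put $p_i(v)=\E[2\cosh(v\sqrt{W(u_i)})]$ and $q_i(v)=v^{-2}\,\E[\chi(v\sqrt{W(u_i)})]$. By~\eqref{eq:gauss}, we have $\int_0^\infty p_i\varphi=P_s(u_i)$ when $u_i$ is bi-rooted, and $4\int_0^\infty q_i\varphi=Q_s(u_i)$ when $u_i$ is rooted.

By Lemma~\ref{lem:splits} and Theorem~\ref{thm:aldous}, the sum over splits in~\eqref{eq:sum2} has expectation
\[ r^2\,\E\big[p_1(r\sqrt{D_1})\,p_2(r\sqrt{D_2})\,q_3(r\sqrt{D_3})\big]. \]
Take expectations in~\eqref{eq:sum2} and integrate against $\varphi(r)\dd r$. Then~\eqref{eq:gauss} and~\eqref{eq:polar} give~\eqref{eq:split2}.

In the same way, the sum over splits in~\eqref{eq:sum1} has expectation
\[ r^4\,\E\big[p_1(r\sqrt{D_1})\,q_2(r\sqrt{D_2})\,q_3(r\sqrt{D_3})\big]. \]
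Integrating the expectation of~\eqref{eq:sum1} against $4r^{-2}\varphi(r)\dd r$ gives~\eqref{eq:split1}.
\end{proof}

\subsection{The induction}

The function $G$ was chosen to satisfy the following inequality, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:calc}
If $r\geq1$, $x\geq0$ and $w\geq G(r,1)+\frac{36}{35}x$, then
\[ e^{12x}\,\psi(12r)\,\psi(12)\leq0.9985\,\psi(12w). \]
\end{lemma}

\begin{proposition}\label{prop:induction}
Let $u$ be a weighted tree and let $s>0$.
\begin{enumerate}[(i)]
\item If $u$ is bi-rooted and $s\bar\sigma(u)\leq12$, then $P_s(u)\leq e^{s\bar m(u)}$.
\item If $u$ is rooted and $s\sigma(u)\leq12$, then $Q_s(u)\leq\psi(s\,m(u))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the two statements together by induction on the number of edges. For a single edge of weight $\omega$ we have $W(u)=\omega$, so both hold. Now let $u$ have at least one node. By rescaling the weights, we may assume that $\bar\sigma(u)=1$ in case (i) and that $\sigma(u)=1$ in case (ii). By Lemma~\ref{lem:jensen}, it is enough to treat $s=12$.

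\emph{Proof of (i).} Split $u$ at a node of the spine whose side subtree $u_3$ has $m(u_3)=1$. The trees $u_1$, $u_2$ and $u\setminus u_3$ have $\bar\sigma\leq1$, and $\sigma(u_3)\leq1$. Moreover,
\[ \bar m(u\setminus u_3)=\bar m(u_1)+\bar m(u_2)=\bar m(u)-\tfrac{70}{81}. \]
By~\eqref{eq:split2}, the induction hypothesis and Lemma~\ref{lem:psi},
\[ P_{12}(u)\leq e^{12(\bar m(u)-70/81)}\,(\psi(12)+2)\leq e^{12\bar m(u)}\,e^{44/27}\big(\tfrac7{36}+2e^{-12}\big). \]
This proves (i), because $\frac7{36}+2e^{-12}<0.195<e^{-44/27}$.

\emph{Proof of (ii).} Split $u$ at a node $b$ of size $1$, numbering the pieces so that $m(u_2)=r\geq1=m(u_3)$. Going from $b$ to the root, let $\omega_0,\dots,\omega_k$ be the weights along the spine of $u_1$, and let $z_1,\dots,z_k$ be the effective weights of its side subtrees. Then $w:=m(u)$ equals $y_k$, where
\[ y_0=G(r,1)+2\omega_0,\qquad y_j=G(y_{j-1},z_j)+2\omega_j. \]
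We have $y_{j-1}>1$ and $\min(y_{j-1},z_j)\leq\sigma(u)=1$, so $z_j\leq1$ for all $j$. Thus $\bar\sigma(u_1)\leq1$, and the induction hypothesis applies to $u_1,u_2,u_3$ with $s=12$. By~\eqref{eq:Gbounds},
\[ w\geq G(r,1)+2\sum_j\omega_j+\frac89\sum_jz_j\geq G(r,1)+\frac{36}{35}\,\bar m(u_1), \]
since $\frac{36}{35}\cdot\frac{70}{81}=\frac89$. Lemma~\ref{lem:calc} then gives
\begin{equation}\label{eq:mainterm}
P_{12}(u_1)\,Q_{12}(u_2)\,Q_{12}(u_3)\leq0.9985\,\psi(12w).
\end{equation}

We turn to the two error terms in~\eqref{eq:split1}. We have $m(u\setminus u_3)=y'_k$, where
\[ y'_0=r+2\omega_0,\qquad y'_j=G(y'_{j-1},z_j)+2\omega_j. \]
Note that $y_0-y'_0\geq\frac89$. Since $z_j\leq1\leq y'_{j-1}\leq y_{j-1}$, formula~\eqref{eq:G} gives
\[ y_j-y'_j\geq y_{j-1}-y'_{j-1}-\frac{z_j}{20(y'_{j-1})^2},\qquad
\frac1{y'_{j-1}}-\frac1{y'_j}\geq\frac{\frac89z_j}{y'_{j-1}(y'_{j-1}+\frac89z_j)}\geq\frac8{17}\,\frac{z_j}{(y'_{j-1})^2}. \]
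The second inequality telescopes to $\sum_jz_j/(y'_{j-1})^2\leq\frac{17}8$. The first one then gives $w-y'_k\geq\frac89-\frac{17}{160}>\frac34$.

The effective weight of $u\setminus u_2$ is given by the same recursion, started from $1+2\omega_0\leq y'_0$. Hence $m(u\setminus u_2)\leq m(u\setminus u_3)\leq w-\frac34$. In both trees, the nodes on the spine of $u_1$ have size $z_j\leq1$, and the other nodes have the same size as in $u$. So the induction hypothesis applies to them with $s=12$. Since $w\geq\frac{17}9$, we have $w-\frac34\geq\max(1,\frac w2)$, and Lemma~\ref{lem:psi} gives
\[ 2Q_{12}(u\setminus u_2)+2Q_{12}(u\setminus u_3)\leq4\psi\big(12(w-\tfrac34)\big)\leq4\cdot2\cdot\tfrac76\,e^{-9}\,\psi(12w)\leq0.0012\,\psi(12w). \]
Together with~\eqref{eq:split1} and~\eqref{eq:mainterm}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $\sigma(u)\leq m(u)$, Proposition~\ref{prop:induction}(ii) applies with $s=12/m(u)$. By Markov's inequality and Lemma~\ref{lem:psi}, for $\lambda\geq3$,
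\[ \P\big(W(u)\geq\lambda\,m(u)\big)\leq\frac{\psi(12)}{\psi(12\lambda)}\leq\frac76\,\lambda\,e^{12-12\lambda}\leq e^{-6\lambda}.\qedhere \]
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{The bound for a fixed tree}

We keep the notation of Theorem~\ref{thm:fixed}. By Theorem~\ref{thm:aldous}, we may assume that $T'_n$ is spanned by the points $X_j=\pi(U_j)$ of $\Tt$, where $U_1,\dots,U_n$ are i.i.d.\ uniform on $[0,1]$ and independent of the excursion.

The next lemma is a quantitative variant of the refined square root bound of~\cite[Section~4.3]{BS24}. We prove it in Section~\ref{sec:sqrt}.

\begin{lemma}\label{lem:sqrt}
Let $\lambda\geq3$. With probability at least $1-Cn^7e^{-\lambda}$, the following holds for every edge $e$ of $u$ and every cell $\Rr$ of every tree spanned by finitely many leaves of $\Tt$. If $A\subset L_e$ is an agreement set for $t$ and $T'_n$, and $X_j\in\Rr$ for all $j\in A$, then
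\[ \#A\leq\lambda+23+9\sqrt{\#L_e\cdot|\Rr|}. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\rho_1,\dots,\rho_J$ be further independent uniform points of $\Tt$, with $J=\lceil e^{4\lambda}\rceil$. They are the candidates for the image of the root of $u$. Consider the following events:
\begin{enumerate}[(a)]
\item $F(u,(\Tt,\rho_i))^2\leq\lambda\,m(u)$ for all $i\leq J$;
\item each cell of the tree spanned by $X_1,\dots,X_n$ contains one of the $\rho_i$;
\item the conclusion of Lemma~\ref{lem:sqrt} holds.
\end{enumerate}
By Proposition~\ref{prop:key}, (a) fails with probability at most $Je^{-6\lambda}\leq e^{-\lambda}$. In (b), the mass of a cell has law $\mathrm{Beta}(\frac12,n-2)$, whose density is at most $nx^{-1/2}$. So this mass is less than $e^{-2\lambda}$ with probability at most $2ne^{-\lambda}$. A cell of larger mass is missed by all the $\rho_i$ with probability at most $\exp(-e^{2\lambda})\leq e^{-\lambda}$. Thus the three events hold together with probability at least $1-Cn^7e^{-\lambda}$, and we work on their intersection.

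Take a largest agreement set, and let $S$ be the set of its elements that exceed $K$. We may assume that $\#S\geq2$. We choose leaves $Y_1,\dots,Y_K$ of $\Tt$ one after the other, so that $(X_j)_{j\in S}$ and $Y_1,\dots,Y_k$ span $t|_{S\cup\{1,\dots,k\}}$ for each $k$. For $k=0$ this holds because $S$ is an agreement set. At step $k$, we need a leaf that branches off a prescribed edge of the current tree. Such a leaf exists, because the interior of that edge contains a branching point of $\Tt$. At the first step, the prescribed edge contains an edge of the tree spanned by $X_1,\dots,X_n$. By (b), we can therefore take $Y_1=\rho_i$ for some $i$.

The points $Y_1,\dots,Y_K$ form an embedding of $u$ into $(\Tt,\rho_i)$. Its cells satisfy $X_j\in\Tt_e$ for all $j\in S\cap L_e$. Using (c) and then (a), we get
\begin{align*}
\MAST(t,T'_n)\leq K+\sum_e\#(S\cap L_e)&\leq K+2K(\lambda+23)+9\sum_e\sqrt{\omega_e|\Tt_e|}\\
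&\leq18\lambda K+9\sqrt{\lambda\,m(u)}.\qedhere
\end{align*}
\end{proof}

\subsection{The effective weight of a uniform tree}

Set $a=0.517$ and $\alpha=\frac1{2a}=\frac{500}{517}$. In this subsection all edges have weight $1$, and $T_K$ is rooted at the leaf $1$.

\begin{proposition}\label{prop:uniform}
There is a constant $\Lambda$ such that for all $K\geq3$ and $\lambda>0$,
\[ \P\big(m(T_K)>\lambda\Lambda K^\alpha\big)\leq CK^{3/2}e^{-\lambda}. \]
\end{proposition}

We first work with the critical binary Galton--Watson tree $\Gg$. With probability $\frac12$ it is a single edge. Otherwise it consists of a root edge with two independent copies of $\Gg$ above it. The exponent will be read from a one-dimensional integral; compare~\cite{ABBDS25}, where a one-dimensional equation determines the exponent of another recursion on random binary trees.

\begin{lemma}\label{lem:gw}
There is $x_0>0$ such that $\P(m(\Gg)>x)\leq(x_0/x)^a$ for all $x>0$.
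\end{lemma}

\begin{proof}
For $0<t\leq1$, write $G(1,t)=1+v(t)$ with $v(t)=\frac89t+\frac1{20}t^3$. Then
\begin{align*}
\int_0^1v(t)\,t^{-1-a}\dd t&=\frac{8/9}{0.483}+\frac{1/20}{2.483}<1.8605,\\
\int_0^1v(t)^2\,t^{-1-a}\dd t&=\frac{64/81}{1.483}+\frac{4/45}{3.483}+\frac{1/400}{5.483}<0.56.
\end{align*}
Since $1\leq2a\leq2$, we have $(1+v)^{2a}-1\leq2a\big(v+(a-\frac12)v^2\big)$ for $v\geq0$. Therefore
\begin{equation}\label{eq:integral}
a\int_0^1\big(G(1,t)^{2a}-1\big)t^{-1-a}\dd t\leq2\cdot0.517^2\,(1.8605+0.017\cdot0.56)<0.9997.
\end{equation}
By dominated convergence, there is $\eta\in(0,1)$ such that the left side is still at most $1$ when $G$ is replaced by $G_\eta(y,z)=G(y,z)+\eta\min(y,z)$.

Let $x_0=2/\eta$. Let $Z,Z'$ be independent, with $\P(Z>x)=\P(Z'>x)=(x_0/x)^a$ for $x\geq x_0$. Then $G(Z,Z')+2\leq G_\eta(Z,Z')$. Fix $x\geq x_0$ and put $q=(x_0/x)^a$. We integrate over the larger variable $y$ and the ratio $t$ of the smaller one to the larger one:
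\begin{align*}
\P\big(Z\vee Z'\leq x<G_\eta(Z,Z')\big)&\leq2a^2x_0^{2a}\int_0^1t^{-1-a}\int_{x/G_\eta(1,t)}^xy^{-1-2a}\dd y\dd t\\
&=q^2\,a\int_0^1\big(G_\eta(1,t)^{2a}-1\big)t^{-1-a}\dd t\leq q^2.
\end{align*}
Since $\P(Z\vee Z'>x)=2q-q^2$, we get $\P(G(Z,Z')+2>x)\leq2q$.

So a variable that equals $2$ or $G(Z,Z')+2$, according to an independent fair coin, is stochastically dominated by $Z$. Since $G$ is increasing, induction on $h$ shows that $Z$ dominates the effective weight of $\Gg$ truncated at height $h$. The lemma follows because $\Gg$ is almost surely finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $M=m(\Gg)$, let $N$ be the number of leaves of $\Gg$ other than the root, and let $k=K-1$. Given $N=k$, the tree $\Gg$ is a uniform plane binary tree, so its shape has the same law as that of $T_K$. The classical formula $\E[\theta^N]=1-\sqrt{1-\theta}$ gives $\P(N=k)\geq k^{-3/2}/C$.

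Take $\theta=1-\frac1k$, $\delta=k^{-1/2}$ and $x=\Lambda k^\alpha$. Then $(x_0/x)^a=(x_0/\Lambda)^a\delta$. By Lemma~\ref{lem:gw} and the bound $e^y\leq1+2y$ on $[0,1]$,
\begin{align*}
q&:=\P(M>x)\leq(x_0/\Lambda)^a\,\delta,\\
\ell&:=\E\big[\theta^Ne^{M/x}\mathbf 1_{M\leq x}\big]\leq1-\delta+\frac{2\,\E[M\wedge x]}x\leq1-\delta+\frac{2}{1-a}(x_0/\Lambda)^a\,\delta.
\end{align*}
Since $\alpha>\frac12$, we can fix $\Lambda$, independently of $k$, so that $eq\leq\frac\delta4$, $\ell\leq1-\frac{3\delta}4$ and $\frac2x\leq\frac\delta4$. Then $e^{2/x}\leq2$ and $e^{2/x}\ell\leq1-\frac\delta2$.

Let $M_1,M_2$ be independent copies of $M$. Decomposing $\Gg$ at its first node gives
\[ 2q=2q-q^2+\P\big(M_1\vee M_2\leq x<G(M_1,M_2)+2\big), \]
so the last probability equals $q^2$. Let $\mu_h=\E[\theta^Ne^{M/x}\mathbf 1_{M>x}\mathbf 1_{\mathrm{height}(\Gg)\leq h}]$, and note that $\mu_1=0$. We decompose at the first node again, and distinguish whether none, one or both of $M_1,M_2$ exceed $x$. Since $G(M_1,M_2)\leq M_1+M_2$,
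\[ \mu_{h+1}\leq\frac12e^{2/x}\big(e^2q^2+2\ell\mu_h+\mu_h^2\big)\leq\frac{\delta^2}{16}+\Big(1-\frac\delta2\Big)\mu_h+\mu_h^2. \]
By induction, $\mu_h\leq\frac\delta4$ for all $h$. Hence $\E[\theta^Ne^{M/x}]\leq\ell+\frac\delta4\leq1$, and
\[ \E\big[e^{M/x}\mid N=k\big]\leq\frac{\theta^{-k}}{\P(N=k)}\leq Ck^{3/2}. \]
Markov's inequality concludes.
\end{proof}

\subsection{The bound for two uniform trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\beta=1/(3-\alpha)$. Let $K=\lceil n^\beta\rceil$. We may assume that $n$ is large enough that $K\geq4$. We condition on $T_n$ and apply Theorem~\ref{thm:fixed} with $t=T_n$. It remains to bound $m(u)$.

By Theorem~\ref{thm:aldous}, applied to a Brownian tree from which $T_n$ is sampled, the tree $u$ without its weights has the law of $T_K$. Given this tree, each $\#L_e$ is binomial with $n-K$ trials and a random success probability $D$ of law $\mathrm{Beta}(\frac12,K-2)$. This law is dominated by $\mathrm{Beta}(1,K-2)$, so
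\[ \P(D>2\lambda/K)\leq e^{-2\lambda(K-2)/K}\leq e^{-\lambda}. \]
A binomial variable with mean at most $\mu$ exceeds $3\mu$ with probability at most $e^{-\mu}$. Taking $\mu=2\lambda n/K$, we see that all the weights $\omega_e$ are at most $7\lambda n/K$, outside an event of probability at most $4Ke^{-\lambda}$.

We now use Proposition~\ref{prop:uniform}, together with the monotonicity and homogeneity of $m$. With probability at least $1-Cn^2e^{-\lambda}$,
\[ m(u)\leq\frac{7\lambda n}K\cdot\lambda\Lambda K^\alpha\leq7\Lambda\lambda^2n^{1-\beta(1-\alpha)}=7\Lambda\lambda^2n^{2\beta}. \]
On this event $18\lambda K+9\sqrt{\lambda\,m(u)}\leq C\lambda^{3/2}n^\beta$, which proves the first claim.

The bound on the expectation follows by taking $\lambda=8\log n$ and using $\MAST\leq n$. The last claim follows by taking $\lambda=n^{2c}$ with $0<3c<0.492-\beta$.
\end{proof}

\subsection{The square root bound in a cell}\label{sec:sqrt}

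The proof uses the first moment argument of~\cite{BMS03}.

\begin{proof}[Proof of Lemma~\ref{lem:sqrt}]
We condition on the excursion. Call $B\subset[0,1]$ a \emph{grid set} if it is a union of three closed intervals with endpoints in $\frac1n\mathbb Z$, and write $|B|$ for its length. There are at most $(n+1)^6$ grid sets.

Apart from the endpoints $c,c'$ of its edge, a cell $\Rr$ is the intersection of a component of $\Tt\setminus\{c\}$ with a component of $\Tt\setminus\{c'\}$. By Section~\ref{sec:crt}, the preimage of this intersection consists of at most two arcs of the circle, hence of at most three intervals of $[0,1]$. Rounding these outwards gives a grid set $B$ with $\Rr\subset\pi(B)$ and $|B|\leq|\Rr|+6/n$. Almost surely each $X_j$ has a single preimage, so $X_j\in\Rr$ implies $U_j\in B$.

Fix an edge $e$ and a grid set $B$ with $|B|>0$, and let $k=\big\lceil\lambda\vee9\sqrt{\#L_e\cdot|B|}\,\big\rceil$. Let $A\subset L_e$ have size $k$. Given that $U_j\in B$ for all $j\in A$, the points $(X_j)_{j\in A}$ are i.i.d., so the law of $T'_n|_A$ is invariant under relabelling. A binary tree with $k$ leaves has at most $k2^{k-2}\leq4^k$ automorphisms: once the image of one leaf is chosen, there are at most two choices at each node. So $t|_A$ has at least $k!/4^k$ distinct relabellings, and the conditional probability that $T'_n|_A=t|_A$ is at most $4^k/k!$.

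The probability that some agreement set $A\subset L_e$ of size $k$ has all its $U_j$ in $B$ is therefore at most
\[ \binom{\#L_e}k|B|^k\frac{4^k}{k!}\leq\Big(\frac{4e^2\,\#L_e\cdot|B|}{k^2}\Big)^k\leq\Big(\frac{4e^2}{81}\Big)^k\leq e^{-k}\leq e^{-\lambda}. \]
We take a union bound over the at most $2n(n+1)^6$ pairs $(e,B)$. Outside the resulting event, every set $A$ as in the statement satisfies
\[ \#A\leq\lambda+9\sqrt{\#L_e\,(|\Rr|+6/n)}\leq\lambda+9\sqrt6+9\sqrt{\#L_e\cdot|\Rr|}, \]
and $9\sqrt6<23$.
\end{proof}

\section{Discussion of the results}\label{sec:discussion}

\subsection{The choice of constants}

\paragraph{The parameter $12$.}
When a side subtree of effective weight $1$ is split off a spine with parameter $s$, it contributes $\frac1s\log(\psi(s)+2)$ to the bound. For $s=12$ this is about $0.8634$, just below the coefficient $\frac{70}{81}$ in $\bar m$.

\paragraph{The function $G$.}
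A node of a rooted tree has more possible images than a node on a spine. This produces the factor $w/r$ in the proof of Lemma~\ref{lem:calc}. The gap between $\frac{70}{81}$ and $\frac89$ pays for this factor when $u_1$ is heavy. The cubic term in~\eqref{eq:G} pays for it when $u_2$ and $u_3$ are comparable.

\paragraph{The exponent.}
Once $G$ is fixed, $a$ is limited by~\eqref{eq:integral}. The value $\beta=1/(3-\alpha)$ balances the two terms of Theorem~\ref{thm:fixed}. The constants were chosen so that every numerical step can be checked on a calculator, and they are not optimal.

\subsection{Remarks and open questions}

\paragraph{The exact exponent.}
Together with~\cite{Khe22}, Theorem~\ref{thm:main} shows that for large $n$,
\[ n^{0.4464}\leq\E[\MAST(T_n,T'_n)]\leq n^{0.492}. \]
We have not been able to close this gap, and we do not expect our exponent to be sharp. One visible loss is Lemma~\ref{lem:jensen}, which is an equality only for constant variables and which we apply at every node.

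\paragraph{Arbitrary shapes.}
Theorem~\ref{thm:fixed} applies to any model for the first tree, but it gains a power of $n$ only when that tree splits fairly evenly at many scales. For a caterpillar, $m(u)$ is of order $n$. It would be interesting to find a bound on $\max_{t\in\Bb_n}\E[\MAST(t,T'_n)]$ with an exponent comparable to $0.492$.

\appendix

\section{Proofs of the two calculus lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Let $h(x)=\frac x2e^{-x}\psi(x)$. We must show that $1+\frac3{2x}\leq h(x)\leq1+\frac2x$ for $x\geq12$.

The series $\sum_{k\geq1}\frac{12^k}{k!(2k-1)}$ lies between $7899$ and $7901$: its first $30$ terms add up to $7899.7$ to one decimal place, and the remainder is less than $0.1$. Multiplying by $24e^{-12}$ gives $1.164<h(12)<1.166$. So both bounds hold at $x=12$.

The power series of $\psi$ shows that $2x\psi'(x)-\psi(x)=4(e^x-1)$. With the notation $\mathcal Lf=f'+(1-\frac3{2x})f$, this reads $\mathcal Lh=1-e^{-x}$. For $x\geq12$,
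\[ \mathcal L\Big(1+\frac3{2x}\Big)=1-\frac{15}{4x^2}\ \leq\ \mathcal Lh\ \leq\ 1+\frac{x-10}{2x^2}=\mathcal L\Big(1+\frac2x\Big). \]
Since $\mathcal Lf=x^{3/2}e^{-x}(x^{-3/2}e^xf)'$, both bounds extend to all $x\geq12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
By Lemma~\ref{lem:psi}, the ratio $e^{12x}\psi(12r)\psi(12)/\psi(12w)$ is at most $\frac7{36}e^\Delta$, where
\[ \Delta=12(x+r+1-w)+\log\frac wr+\log\Big(1+\frac1{6r}\Big)-\log\Big(1+\frac1{8w}\Big). \]
Since $\log\frac{36}7>1.6376$ and $e^{-0.0016}<0.9985$, it is enough to prove that $\Delta\leq1.636$.

Let $w_0=G(r,1)=r+\frac89+\frac1{20r^2}$. The assumption $x\leq\frac{35}{36}(w-w_0)$ gives $\Delta\leq f(r)+g(w)$, where
\[ f(r)=\frac{44}{27}+\frac r3-\frac7{12r^2}-\log r+\log\Big(1+\frac1{6r}\Big),\qquad g(w)=\log w-\frac w3-\log\Big(1+\frac1{8w}\Big). \]
The derivative $g'(w)$ has the sign of $6+23w-8w^2$. So $g$ increases up to $w_*=\frac{23+\sqrt{721}}{16}=3.1157\ldots$ and decreases afterwards. Its maximum is $g(w_*)=0.0585\ldots<0.059$.

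\emph{Case $1\leq r\leq3$.} We have
\[ f'(r)=\frac13+\frac7{6r^3}-\frac1r-\frac1{r(6r+1)}=\frac{12r^4-34r^3-12r^2+42r+7}{6r^3(6r+1)}. \]
By Descartes' rule of signs, the numerator has at most two positive roots. It is positive at $1.3$, negative at $1.32$ and positive at $3$. Hence the maximum of $f$ on $[1,3]$ is attained in $[1.3,1.32]$ or at $3$. We have $f(3)<1.521$ and $f(1.3)<1.5761$. Bounding each term of $f'$ by its value at an endpoint gives $f'<0.03$ on $[1.3,1.32]$. Therefore $f<1.577$ on $[1,3]$, and $\Delta\leq1.577+0.059=1.636$.

\emph{Case $r\geq3$.} Here $w\geq w_0>w_*$, so $g(w)\leq g(w_0)$. Using $w_0\leq r+\frac9{10}$, we get
\[ \Delta\leq f(r)+g(w_0)\leq\frac43-\frac3{5r^2}+\log\frac{w_0}r+\log\Big(1+\frac1{6r}\Big)\leq\frac43-\frac3{5r^2}+\frac{16}{15r}. \]
The right side decreases on $[3,\infty)$ and equals $\frac{73}{45}<1.636$ at $r=3$.
\end{proof}

\end{document}
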